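\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand\step{\Rightarrow}
\newcommand\inc{\mathsf{inc}}
\newcommand\dec{\mathsf{dec}}
\newcommand\fin{\mathsf{fin}}
\newcommand\enc[1]{\langle #1 \rangle}

\begin{document}

\title[The Reversibility Problem for Identical Inequalities]{The Reversibility Problem for \\ Identical Inequalities of Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Identical inequalities are the directed laws that define varieties of
  ordered semigroups. Lyapin asked under what conditions a system of such
  laws is equivalent to a system of identities, and the answer is known for
  a single inequality. We prove that no effective answer exists as soon as
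  there are two. The problem is $\Sigma^0_1$-complete even when one of the
  two is a fixed inequality in ten variables, which acts as an interpreter
  for a rewriting system stored in the word being rewritten. It remains
  undecidable if only finite semigroups are considered, and for finite
  systems in two variables. Both bounds are optimal. We also give effective
  criteria for systems in one variable, for systems with a non-periodic
  model, and for commutative systems. Finally, we describe the systems all
  of whose extensions are equivalent to identities, and deduce an answer to
  Makaridina's question on varieties in which every order is trivial.
\end{abstract}

\maketitle

\section{Introduction}

Identical inequalities, also called identical relations of precedence, are
laws $u \le v$ that are required to hold for all values of their variables
in a partially ordered semigroup. Lyapin proposed the study of the
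varieties that they define in the late 1970s (see \cite[\S2]{Notebook}).
They are an instance of Bloom's varieties of ordered algebras \cite{Bloom}.
In automata theory, Pin \cite{Pin} used ordered semigroups to classify
families of regular languages that need not be closed under complement.

The direction of a law is sometimes only apparent. The inequality
$xy \le yx$ implies its own converse, and the inequalities $x \le x^2$ and
$x^3 \le x$ together imply $x = x^2$, although neither does so alone. This
leads to the following question of Lyapin, recorded as open in the recent
collection of problems of his school \cite[Problem~2.7]{Notebook}:
\begin{quote}
  Under what conditions is a system of identical inequalities equivalent
  to a system of identities?
\end{quote}
We call such systems \emph{reversible}. As reported there, the problem has
been solved for systems consisting of one inequality. In another direction,
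the question of which varieties or pseudovarieties are new in the ordered
setting has been answered within particular classes: for normal bands by
Emery \cite{Emery}, for bands by Ku\v{r}il \cite{Kuril}, and for finite
completely regular semigroups by Almeida and Kl\'ima \cite{AK}.

In this paper we show that the solution for one inequality has no effective
extension to two. More precisely, reversibility is $\Sigma^0_1$-complete for
systems $\{R,\ U \le V\}$ in which $R$ is one fixed inequality, displayed in
Section~\ref{sec:two}. Thus Lyapin's problem, read as a request for a
verifiable criterion, has a negative solution. As we will see, testing on
finite semigroups does not help: it gives the wrong answer for some pairs
of inequalities, and is itself undecidable.

Our construction uses several classical ideas. Murski\u{\i} \cite{Murskii}
obtained finitely many semigroup identities with an undecidable equational
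theory, using words without repetitions to control the substitution
instances of a law. The use of counter machines and inseparable sets to
treat finite semigroups goes back to Gurevich \cite{Gurevich}, and the
storage of defining relations inside a word to Tseitin \cite{Tseitin}; see
\cite{KS} for a survey of such methods. The difficulty particular to our
problem is that one of the two inequalities is spent on the input. The other
has to carry out the whole computation, and we need it to be reversible by
itself, so that its two sides may differ only by a renaming of variables.

The plan is as follows. In Section~\ref{sec:ineq}, we review identical
inequalities and their deductive calculus. In Section~\ref{sec:criteria},
we give effective criteria for reversibility in several cases. In
Section~\ref{sec:thue}, we simulate a counter machine on cube-free words,
and in Section~\ref{sec:two} we compress this simulation into one inequality
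and prove the main theorem. In Section~\ref{sec:hereditary}, we describe the
hereditarily reversible systems and answer Makaridina's question
\cite[Problem~2.9]{Notebook}. In Section~\ref{sec:murskii}, we compare our
construction with the classical one, which gives undecidability in two
variables. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Identical Inequalities}
\label{sec:ineq}

An \emph{ordered semigroup} is a semigroup with a partial order such that
$a \le b$ implies $ca \le cb$ and $ac \le bc$. Its \emph{dual} has the same
multiplication and the opposite order. Fix a countably infinite set $X$ of
variables. An \emph{inequality} is a pair of words of $X^+$, written
$l \le r$, and a \emph{system} is a set of inequalities. A \emph{model} of a
system is an ordered semigroup in which each of its inequalities holds for
all values of the variables. An identity $l = r$ stands for the two
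inequalities $l \le r$ and $r \le l$. Two systems are \emph{equivalent} if
they have the same models.

It is convenient to describe the consequences of a system $\Sigma$ by
rewriting. A \emph{substitution} is an endomorphism $\varphi$ of $X^+$; in
particular, it never erases a variable. We call $\varphi(l)$ an
\emph{instance} of $l$. A \emph{step} of $\Sigma$ has the form
\[
  \alpha\,\varphi(l)\,\beta \ \step_\Sigma\ \alpha\,\varphi(r)\,\beta
  \qquad (l \le r \text{ in } \Sigma,\quad \alpha,\beta \in X^*).
\]
We write $\step^*_\Sigma$ for the reflexive and transitive closure. The
following completeness theorem is standard (cf.~\cite{Bloom}). We prove it
with the syntactic order of \cite{Pin}, which also supplies finite models.

\begin{proposition}\label{prop:complete}
  An inequality $u \le v$ holds in all models of $\Sigma$ iff
  $u \step^*_\Sigma v$. If the set of words reachable from $u$ is finite and
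  does not contain $v$, then $u \le v$ fails in a finite nilpotent model of
  $\Sigma$.
\end{proposition}

\begin{proof}
  Each step is valid in every model. For the converse, let $C$ be the set of
  words reachable from $u$. For $s,t \in X^+$, put $s \preceq t$ if
  $\alpha s \beta \in C$ implies $\alpha t \beta \in C$ for all
  $\alpha,\beta \in X^*$. This preorder is compatible with concatenation, so
  identifying mutually related words gives an ordered semigroup. It is a
  model of $\Sigma$, since every assignment lifts to a substitution and $C$
  is closed under steps. If $v \notin C$, then $u \not\preceq v$. Finally,
  the words that are not factors of members of $C$ are all identified with a
  zero. Hence the model is finite and nilpotent when $C$ is finite.
\end{proof}

\begin{proposition}\label{prop:reversible}
  The following conditions on a system $\Sigma$ are equivalent.
  \begin{enumerate}
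  \item It is reversible, that is, equivalent to a system of identities.
  \item The dual of every model of $\Sigma$ is a model of $\Sigma$.
  \item For every $l \le r$ in $\Sigma$, we have $r \step^*_\Sigma l$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The validity of an identity does not depend on the order, so (1) implies
  (2). Under (2), every model satisfies the converse of each inequality of
  $\Sigma$, and Proposition~\ref{prop:complete} gives (3). Under (3), the
  system is equivalent to the identities $l = r$.
\end{proof}

In particular, the finite reversible systems form a recursively enumerable
set.

\begin{example}
  The inequality $xy \le x$ is not reversible. It holds in the interval
  $[0,1]$ under multiplication, but not in its dual.
\end{example}

\begin{example}
  The inequality $xxy \le xyx$ is not reversible either, although its steps
  only permute letters. No step applies to $xyx$, which contains no square.
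\end{example}

\begin{example}
  The system $\{x \le x^2,\ x^3 \le x\}$ is reversible, as witnessed by the
  cycle of steps $x \step x^2 \step x^3 \step x$.
\end{example}

We record two simple observations for later use.

\begin{lemma}\label{lem:sides}
  Let $\Sigma$ be reversible and let $l \le r$ belong to $\Sigma$, with
  $l \ne r$. Then $r$ contains an instance of a left side of $\Sigma$, and
  $l$ contains an instance of a right side.
\end{lemma}

\begin{proof}
  Consider the first and the last step of a derivation $r \step^*_\Sigma l$.
\end{proof}

\begin{lemma}\label{lem:group}
  Comparable elements of a periodic subgroup of an ordered semigroup are
  equal.
\end{lemma}

\begin{proof}
  Let $1$ be the identity of the subgroup. If $a \le b$ and $g = a^{-1}b$
  has order $n$, then $1 \le g \le g^2 \le \dots \le g^n = 1$.
\end{proof}

\section{Effective Criteria for Reversibility}
\label{sec:criteria}

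We begin with the case of one inequality. This is the case reported as
solved in \cite{Notebook}, and we include the argument only for
completeness.

\begin{proposition}[One inequality]\label{prop:one}
  The system $\{l \le r\}$ is reversible iff $r$ is obtained from $l$ by an
  injective renaming of variables.
\end{proposition}

\begin{proof}
  We may assume $l \ne r$. If the system is reversible, then by
  Lemma~\ref{lem:sides} each side contains an instance of the other. So the
  sides have equal length, and each is the image of the other under a map
  sending variables to variables. They therefore have equally many distinct
  variables, and the maps are injective on these. Conversely, an injective
  renaming extends to a permutation $\pi$ of $X$ of some finite order $n$,
  and $r = \pi(l) \step \pi^2(l) \step \dots \step \pi^n(l) = l$.
\end{proof}

\begin{proposition}[One variable]\label{prop:onevar}
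  Let $\Sigma$ be a non-empty system of inequalities $x^m \le x^n$ with
  $m \ne n$, and let $\mu$ be the least exponent occurring in it. Then
  $\Sigma$ is reversible iff $x^\mu$ is both a left side and a right side.
\end{proposition}

\begin{proof}
  Necessity follows from Lemma~\ref{lem:sides}. Conversely, let $\Sigma$
  contain $x^\mu \le x^{\mu+p}$ and $x^{\mu+q} \le x^\mu$ with $p,q > 0$.
  Iterating these gives $x^\mu \le x^{\mu+pq} \le x^\mu$. So for every
  element $a$ of a model, the powers $a^k$ with $k \ge \mu$ form a finite
  group. By Lemma~\ref{lem:group}, each inequality of $\Sigma$ holds as an
  identity.
\end{proof}

Say that $\Sigma$ is \emph{raising} if, in one of its inequalities, some
variable occurs more often on the right than on the left. Define
\emph{lowering} symmetrically.

\begin{proposition}\label{prop:trichotomy}
  Let $\Sigma$ be a finite system.
  \begin{enumerate}
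  \item If $\Sigma$ is raising or lowering, but not both, it is not
    reversible.
  \item If it is neither, its reversibility can be decided by a finite
    search.
  \item If it is both, one can compute an identity $x^m = x^{m+n}$, $n>0$,
    that it implies.
  \end{enumerate}
  Consequently, reversibility is decidable for finite systems that have a
  non-periodic model. It is also decidable for finite systems containing
  $xy \le yx$.
\end{proposition}

\begin{proof}
  If $\Sigma$ is not lowering, no step decreases the number of occurrences
  of any variable, so an inequality that raises one cannot be reversed.
  This and its dual give (1). In case (2), steps only permute the letters of
  a word, so condition (3) of Proposition~\ref{prop:reversible} can be
  checked exhaustively.

  For (3), substitute a large power of $x$ for the raised or lowered
  variable, and $x$ for all the others. After multiplying by powers of $x$,
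  we get $x^m \le x^{m+p}$ and $x^{m+q} \le x^m$ with the same $m$ and with
  $p,q>0$. Take $n = pq$.

  It remains to treat case (3) when $\Sigma$ contains $xy \le yx$. Let $F$
  be the free commutative semigroup satisfying $x^m = x^{m+n}$ on the
  variables of $\Sigma$. It is finite, so we can compute the least
  compatible preorder on $F$ containing all values of the inequalities of
  $\Sigma$. The associated ordered quotient is a model, and every assignment
  into a model factors monotonically through it. Hence $\Sigma$ is
  reversible iff this preorder contains $(r,l)$ for each $l \le r$ in
  $\Sigma$.
\end{proof}

\section{A Cube-Free Thue System}
\label{sec:thue}

We now prepare the computation to be simulated. Fix disjoint recursively
enumerable sets $A,B \subseteq \mathbb{N}$ such that $A$ is
$\Sigma^0_1$-complete and no recursive set contains $A$ and is disjoint from
$B$ \cite{Rogers}.

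A \emph{counter machine} has finitely many states and counters $1,\dots,D$
holding natural numbers. Each state either is halting or carries exactly one
instruction. The instruction $\inc(i,q')$ increments counter $i$ and moves
to state $q'$. The instruction $\dec(i,q',q'')$ decrements counter $i$ and
moves to $q'$ if that counter is positive, and otherwise moves to $q''$.
Such machines compute all partial recursive functions \cite{Minsky}. The
\emph{graph} of a machine is the undirected graph joining each configuration
to its successor.

\begin{lemma}\label{lem:machine}
  There is a counter machine with a state $q_0$ and a halting state $\fin$
  such that, for every $k$, the connected component of $(q_0,k,0,\dots,0)$
  contains $(\fin,0,\dots,0)$ iff $k \in A$, and is finite if $k \in B$.
\end{lemma}

\begin{proof}
  Take a machine that, started in $(q_0,k,0,\dots,0)$, halts in an accepting
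  state if $k \in A$, halts in a rejecting state if $k \in B$, and otherwise
  runs forever. Add a fresh counter, the clock, and insert an increment of
  the clock after every instruction. Then replace the accepting state by a
  routine that empties all counters and halts in $\fin$.

  Since the machine is deterministic, the component of a halting
  configuration consists of the configurations whose runs end there. This
  gives the first assertion. Now suppose that a run ends in a rejecting
  configuration with clock value $n$. It never enters the emptying routine,
  so it has at most $2n+1$ steps. Every configuration has finitely many
  predecessors, so the component of this rejecting configuration is finite.
\end{proof}

We will represent counters by prefixes of the Thue--Morse word
$t_0t_1t_2\cdots$, given by $t_0 = 0$, $t_{2n} = t_n$ and
$t_{2n+1} = \overline{t_n}$, where $\bar a = 1-a$. This word is
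\emph{cube-free}: it has no factor $z^3$ with $z$ non-empty
\cite[Ch.~2]{Lothaire}. The \emph{tape letters} are the bits $0,1$ and
markers $Z_i,P_i,E_i$ for $1 \le i \le D$. For $1 \le p \le \ell$, put
\[
  K_i(p,\ell) = Z_i\; t_0 \cdots t_{p-1}\; P_i\; t_p \cdots t_{\ell-1}\; E_i .
\]
The value $n$ of counter $i$ is represented by $K_i(n+1,2n+2)$. To increment
it, we move $P_i$ over the next bit $a = t_{n+1}$, and then insert
$t_{2n+2}t_{2n+3} = a\bar a$ before $E_i$. For example, the passage from $0$
to $1$ is
\[
  Z_i\,0\,P_i\,1\,E_i \qquad Z_i\,01\,P_i\,E_i \qquad Z_i\,01\,P_i\,10\,E_i .
\]

The \emph{state letters} are the states of the machine of
Lemma~\ref{lem:machine}, together with auxiliary letters $[q,0]$ and $[q,1]$
for each non-halting state $q$. Let $\Gamma$ be the set of all tape and state
letters. If $q$ carries $\inc(i,q')$, put $(q^-,q^+) = (q,q')$. If it carries
$\dec(i,q',q'')$, put $(q^-,q^+) = (q',q)$. The Thue system $T$ consists of
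the following relations, where $i$ is the counter addressed by $q$ and $a$
is a bit:
\begin{align}
  s\,\sigma &= \sigma\, s
    && \text{($s$ a state letter, $\sigma$ a tape letter),} \label{T1}\\
  q^-\, P_i\, a &= [q,a]\, a\, P_i
    && \text{($q$ non-halting),} \label{T2}\\
  [q,a]\, E_i &= q^+\, a\,\bar a\, E_i
    && \text{($q$ non-halting),} \label{T3}\\
  q\, Z_i\, 0\, P_i &= q''\, Z_i\, 0\, P_i
    && \text{($q$ carrying $\dec(i,q',q'')$).} \label{T4}
\end{align}
We write $\sim$ for the congruence on $\Gamma^+$ that they generate. Here
relations are applied literally, with no substitution for letters. Notice
that all their sides are cube-free.

A \emph{code} of a configuration $(q,n_1,\dots,n_D)$ is a word obtained by
inserting the letter $q$ anywhere in
\[
  K_1(n_1+1,2n_1+2) \cdots K_D(n_D+1,2n_D+2).
\]
Let $w_k$ and $w_\fin$ be the codes of $(q_0,k,0,\dots,0)$ and
$(\fin,0,\dots,0)$ that have the state letter in front.

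\begin{lemma}\label{lem:thue}
  For every $k$, the following hold.
  \begin{enumerate}
  \item We have $w_k \sim w_\fin$ iff $k \in A$. If $k \in B$, the class of
    $w_k$ is finite.
  \item Every word $w \sim w_k$ is cube-free and contains the letter $Z_1$.
  \item If $w \sim w_k$ has $w_\fin$ as a factor, then $w = w_\fin$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The instruction at $q$ gives an edge from each configuration with state
  $q^-$ and value $n$ in counter $i$ to the configuration with state $q^+$
  and value $n+1$, the other counters being unchanged. A \emph{code of this
  edge} is defined like a code of either endpoint, but with the state letter
  $[q,t_{n+1}]$ and the $i$-th factor $K_i(n+2,2n+2)$.

  We check what the relations do to codes. Relation \eqref{T1} connects the
  codes of one configuration or edge. On a code of a configuration with
  value $n$ in counter $i$, there are three other possibilities.
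  \begin{itemize}
  \item The left side of \eqref{T2} occurs. Then $a = t_{n+1}$, and we get a
    code of the edge towards the value $n+1$.
  \item The right side of \eqref{T3} occurs. Then at least two bits lie
    between $P_i$ and $E_i$, so $n \ge 1$ and $a = t_{2n} = t_n$. The $i$-th
    factor becomes $K_i(n+1,2n)$, and we get a code of the edge towards the
    value $n-1$.
  \item A side of \eqref{T4} occurs. Then $n = 0$, and we cross the edge of
    a successful test for zero.
  \end{itemize}
  On a code of an edge, the only other possibilities are the right side of
  \eqref{T2} and the left side of \eqref{T3}, which lead to codes of its two
  endpoints. Conversely, each edge of the graph can be crossed in these
  ways, after moving the state letter by \eqref{T1}.

  Thus the class of $w_k$ consists of the codes of the configurations and
  edges in the component of $(q_0,k,0,\dots,0)$, and (1) follows from
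  Lemma~\ref{lem:machine}. In a code, only bits occur more than once, so a
  cube would have to be a factor of the Thue--Morse word. This gives (2).
  Finally, a code has just one state letter, and its remaining letters run
  from its only $Z_1$ to its only $E_D$. This gives (3).
\end{proof}

\section{An Undecidable Pair of Inequalities}
\label{sec:two}

Let $R$ be the following inequality in ten variables:
\begin{equation}\tag{$R$}
\begin{aligned}
  & c^3\, x\, c^3\, y\, c^3 \cdot z_1 \cdot d^3\, x'\, d^3\, y'\, d^3
    \cdot z_2 \cdot e^4 \cdot z_3 \cdot x \\
  \le\ {} & c^3\, y\, c^3\, x\, c^3 \cdot z_1 \cdot d^3\, y'\, d^3\, x'\, d^3
    \cdot z_2 \cdot e^4 \cdot z_3 \cdot y .
\end{aligned}
\end{equation}
Exchanging $x$ with $y$ and $x'$ with $y'$ exchanges its sides, so every
step of $R$ can be undone by another one.

Informally, $R$ looks up a pair $(x,y)$ in a table and replaces an occurrence
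of $x$ beyond the table by $y$. Because $R$ is a renaming, it must also turn
that pair around, which would prevent us from using the same relation twice
in the same direction. The second pair $(x',y')$ is there to turn it back.

To make this precise, list the relations of $T$ together with all the
\emph{trivial} pairs $(\gamma,\gamma)$, $\gamma \in \Gamma$, as
$(f_1,g_1),\dots,(f_m,g_m)$. Put $(Z_1,Z_1)$ first and $(E_1,E_1)$ last.
Regard the letters of $\Gamma$ and further letters $c_1,\dots,c_m,\#,\$$ as
distinct variables. A \emph{table} is a word
\[
  \tau = \rho_1\, \#\, \rho_2\, \# \cdots \#\, \rho_m\, \#\, \$^4\, \#
\]
in which the $i$-th \emph{row} $\rho_i$ is either
$c_i^3 f_i\, c_i^3 g_i\, c_i^3$ or $c_i^3 g_i\, c_i^3 f_i\, c_i^3$. To
\emph{flip} a row is to pass from one of these forms to the other. This has
no effect on a trivial row. Let $\tau_0$ be the table with all rows in the
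first form, and define
\[
  U = \tau_0\, w_\fin, \qquad V_k = \tau_0\, w_k, \qquad
  \Sigma_k = \{\, R,\ \ U \le V_k \,\}.
\]

\begin{claim}\label{claim:main}
  The system $\Sigma_k$ is reversible iff $k \in A$.
\end{claim}

The rest of this section is devoted to this claim and its consequences. Put
\[
  C_k = \{\, \tau w \mid \tau \text{ a table},\ w \sim w_k \,\}.
\]
An \emph{intended step} from $\tau w \in C_k$ is performed as follows. Choose
rows $i<j$, and let row $i$ currently be $c_i^3 f c_i^3 g\, c_i^3$. Replace
one occurrence of $f$ in $w$ by $g$, and flip rows $i$ and $j$. The result
again lies in $C_k$. We start with the easier direction, which says that
these steps suffice.

\begin{lemma}[Completeness]\label{lem:complete}
  Every word of $C_k$ is reachable from $V_k$ by steps of $R$.
\end{lemma}

\begin{proof}
  An intended step is a step of $R$: send $c,d,e$ to $c_i,c_j,\$$, send
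  $x,y$ and $x',y'$ to the entries of rows $i$ and $j$, and send
  $z_1,z_2,z_3$ to the intervening factors. These are non-empty, since each
  contains $\#$.

  Taking $i = 1$ replaces $Z_1$ by itself, which is always possible by
  Lemma~\ref{lem:thue}(2). So we can flip any non-trivial row and change
  nothing else. To apply a relation of $T$ to $w$ in a given direction, we
  flip its row if necessary, and then use that row as $i$, with $j = m$.
\end{proof}

For the other direction we must exclude unintended substitutions. This
relies on knowing where the cubes are.

\begin{lemma}\label{lem:cubes}
  If $z^3$ is a non-empty factor of a word of $C_k$, then $z$ is one of the
  letters $c_1,\dots,c_m,\$$.
\end{lemma}

\begin{proof}
  Distinct occurrences of $\#$ in $\tau w$ are followed by distinct letters.
  If $z$ contained $\#$, then $z^3$ would contain two occurrences followed
  by the same letter. So $z^3$ lies in $w$, in $\$^4$, or in a row. The
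  first is impossible by Lemma~\ref{lem:thue}(2), and in the second case
  $z = \$$.

  Suppose that $z^3$ lies in row $i$. The two entries of the row are
  cube-free, so $z$ contains $c_i$. If $z$ also contained a letter of
  $\Gamma$, then $z^3$ would have at least five places where $c_i$ is
  adjacent to a letter of $\Gamma$, whereas the row has four. Hence $z$ is a
  power of $c_i$, and $z = c_i$ because $c_i^4$ does not occur.
\end{proof}

\begin{lemma}\label{lem:row}
  Every factor of a word of $C_k$ that has the form $z^3 f z^3 g\, z^3$, with
  $z$ non-empty, is a row. Moreover, $z$ is the letter $c_i$ of that row, and
  $f,g$ are its current entries.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:cubes}, $z$ is some $c_i$ or $\$$. It occurs at least
  nine times, so it is some $c_i$, and the factor displays all nine of its
  occurrences.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
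  Every step of $R$ from a word of $C_k$ is an intended step.
\end{lemma}

\begin{proof}
  Let the image of the left side of $R$ under $\varphi$ occur in $\tau w$. By
  Lemma~\ref{lem:row}, the images of $c^3xc^3yc^3$ and $d^3x'd^3y'd^3$ are
  rows $i<j$, with entries $\varphi(x),\varphi(y)$ and
  $\varphi(x'),\varphi(y')$. By Lemma~\ref{lem:cubes}, the only non-empty
  fourth power in $\tau w$ is $\$^4$, so $\varphi(e) = \$$. The final
  occurrence of $\varphi(x)$ is a word over $\Gamma$ to the right of $\$^4$,
  and hence lies in $w$. The step replaces it by $\varphi(y)$ and flips the
  two rows.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
  If a word of $C_k$ contains an instance of $U$, then $k \in A$.
\end{lemma}

\begin{proof}
  Let $\varphi(U)$ occur in $\tau w \in C_k$. By Lemma~\ref{lem:row}, the $m$
  rows of $\tau_0$ are sent to $m$ distinct rows of $\tau$, in order. So row
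  $i$ is sent to row $i$, entry by entry. The trivial rows now give
  $\varphi(\gamma) = \gamma$ for all $\gamma \in \Gamma$. Therefore
  $\varphi(w_\fin) = w_\fin$. This word occurs after the last row, and hence
  within $w$. By Lemma~\ref{lem:thue}, $w = w_\fin$ and $k \in A$.
\end{proof}

We can now prove Claim~\ref{claim:main} in a stronger form.

\begin{theorem}[Undecidability: two inequalities]\label{thm:two}
  The system $\Sigma_k$ is reversible iff $k \in A$. If $k \in B$, it has a
  finite nilpotent model whose dual is not a model. In particular, it is
  $\Sigma^0_1$-complete to decide whether a system consisting of $R$ and one
  further inequality is equivalent to a system of identities.
\end{theorem}

\begin{proof}
  Since $R$ is reversible by itself, Proposition~\ref{prop:reversible} says
  that $\Sigma_k$ is reversible iff $V_k \step^*_{\Sigma_k} U$. If $k \in A$,
  then $U \in C_k$, and Lemma~\ref{lem:complete} provides such a derivation.

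  Suppose that $k \notin A$. By Lemma~\ref{lem:rigid}, the set $C_k$ does not
  contain $U$, and no step of $U \le V_k$ applies to any of its words. By
  Lemmata~\ref{lem:complete} and \ref{lem:sound}, it is therefore exactly the
  set of words reachable from $V_k$. So $\Sigma_k$ is not reversible. If
  $k \in B$, then $C_k$ is finite by Lemma~\ref{lem:thue}(1), and
  Proposition~\ref{prop:complete} gives a finite nilpotent model in which
  $V_k \le U$ fails. Its dual violates $U \le V_k$.

  The last assertion follows because $\Sigma_k$ is computable from $k$ and
  the finite reversible systems are recursively enumerable.
\end{proof}

\begin{corollary}[Finite semigroups]\label{cor:finite}
  It is undecidable whether a system of two inequalities has the same finite
  models as some system of identities. Moreover, there is a system of two
  inequalities that has this property but is not reversible.
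\end{corollary}

\begin{proof}
  The set of $k$ for which $\Sigma_k$ has the property contains $A$ and is
  disjoint from $B$, so it is not recursive. Next, consider the set of $k$
  for which $V_k \le U$ fails in some finite model of $\Sigma_k$. It is
  recursively enumerable and disjoint from $A$. Since $A$ is not recursive,
  some $k$ lies in neither set. For this $k$, the system $\Sigma_k$ is not
  reversible, but both of its inequalities hold as identities in all its
  finite models.
\end{proof}

The theorem can also be read in terms of Pin's positive varieties of
languages. Say that a regular language $L \subseteq Y^+$, with $Y$ a finite
subset of $X$, \emph{satisfies} $\Sigma$ if it is closed under the steps of
$\Sigma$ between words of $Y^+$.

\begin{corollary}[Regular languages]
  It is undecidable whether the class of regular languages satisfying two
  given inequalities is closed under complement.
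\end{corollary}

\begin{proof}
  Suppose that $k \in A$. Then every step of $\Sigma_k$ can be undone by a
  derivation, which we may keep within $Y^+$ by substituting a letter of $Y$
  for all other variables. So the class is closed under complement. If
  $k \in B$, then the finite language $C_k$ satisfies $\Sigma_k$. Its
  complement does not, since it contains $U$ but not $V_k$. A decision
  procedure would thus separate $A$ from $B$.
\end{proof}

\section{Hereditarily Reversible Systems}
\label{sec:hereditary}

Reversibility can be lost by adding inequalities, as the empty system shows.
Call $\Sigma$ \emph{hereditarily reversible} if every system containing it is
reversible. In contrast to Theorem~\ref{thm:two}, this property can be
recognized by inspection. The same elementary argument answers Makaridina's
question \cite[Problem~2.9]{Notebook}, which asks for the varieties of
ordered semigroups all of whose members are trivially ordered. It is an
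ordered form of the familiar test against the minimal semigroup varieties of
Kalicki and Scott \cite{KalickiScott}.

Consider the following conditions on a system $\Sigma$, finite or not.
\begin{enumerate}
\item[(a)] It contains an inequality $x \le v$ and an inequality $u \le y$,
  where $x,y$ are variables, $v \ne x$ and $u \ne y$.
\item[(b)] It contains an inequality with a variable occurring only on the
  left, and an inequality with a variable occurring only on the right.
\item[(c)] It contains an inequality whose sides begin with different
  variables, and an inequality whose sides end with different variables.
\end{enumerate}

We recall that a simple semigroup which is a union of groups is
\emph{completely simple}. In such a semigroup, a product is
$\mathcal{R}$-related to its first factor and $\mathcal{L}$-related to its
last, and each $\mathcal{R}$-class meets each $\mathcal{L}$-class in a group
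\cite[Ch.~3]{Howie}.

\begin{lemma}\label{lem:cs}
  Under \textup{(a)} and \textup{(b)}, every model is periodic and completely
  simple.
\end{lemma}

\begin{proof}
  If $u$ or $v$ in (a) is a single variable, every model has one element.
  Otherwise, identifying all variables gives $x \le x^n$ and $x^m \le x$ with
  $m,n \ge 2$. By Proposition~\ref{prop:onevar}, $x = x^n$ holds, so a model
  is a union of periodic groups.

  Let $e$ be an idempotent and $b$ any element. The idempotent
  $f = (ebe)^{n-1}$ satisfies $ef = fe = f$. In each inequality of (b),
  assign $f$ to the distinguished variable and $e$ to the others. This gives
  $f \le e$ and $e \le f$. Hence every idempotent, and so every element,
  lies in the ideal generated by $b$.
\end{proof}

\begin{lemma}\label{lem:csrev}
  Let $l \le r$ hold in a periodic completely simple ordered semigroup $S$.
  If $l$ and $r$ begin (respectively, end) with different variables, then $S$
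  has only one $\mathcal{R}$-class (respectively, $\mathcal{L}$-class). In all
  cases $l = r$ holds in $S$.
\end{lemma}

\begin{proof}
  Suppose that the first variables differ, and let $e,f$ be
  $\mathcal{L}$-related idempotents, so that $ef = e$ and $fe = f$. Assigning
  $e$ to the first variable of $l$ and $f$ to all others gives $e \le f$. By
  symmetry $e = f$, so there is only one $\mathcal{R}$-class. The case of last
  variables is symmetric. It follows that, whatever their first and last
  variables, the values of $l$ and $r$ are both $\mathcal{R}$-related and
  $\mathcal{L}$-related. They are then equal by Lemma~\ref{lem:group}.
\end{proof}

\begin{theorem}\label{thm:hereditary}
  A system is hereditarily reversible iff it satisfies \textup{(a)} and
  \textup{(b)}. All its models are trivially ordered iff it satisfies
  \textup{(a)}, \textup{(b)} and \textup{(c)}, iff all its models are periodic
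  groups.
\end{theorem}

\begin{proof}
  Conditions (a) and (b) imply hereditary reversibility by
  Lemmata~\ref{lem:cs} and \ref{lem:csrev}. Together with (c), they imply
  that every model is a periodic group, and such a group is trivially ordered
  by Lemma~\ref{lem:group}.

  For necessity, order the set $\{0,1\}$ by $0<1$. If $\Sigma$ has no
  inequality $x \le v$ with $v \ne x$, this chain is a model when all
  products are $0$. If no inequality has a variable only on the right, it is
  a model under ordinary multiplication. Both models satisfy $xy \le x$ but
  not its converse, so in either case $\Sigma \cup \{xy \le x\}$ is not
  reversible. The other halves of (a) and (b) are treated with the duals.
  Finally, if (c) fails, the chain is a model under one of the
  multiplications $ab = a$ and $ab = b$. None of these models is trivially
  ordered.
\end{proof}

\section{Comparison with Murski\u{\i}'s Method}
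\label{sec:murskii}

The classical way to simulate a Thue system by laws, due to Murski\u{\i}
\cite{Murskii}, is to encode each relation as an identity of its own, and to
arrange that only literal instances can occur in the relevant words. The
corresponding undecidability result for identities of finite semigroups is
due to Albert, Baldinger and Rhodes \cite{ABR}. Since the number of laws
grows with the number of relations, this method does not give
Theorem~\ref{thm:two}. On the other hand, it needs very few variables.
Applied to the system $T$, it shows that Proposition~\ref{prop:onevar} is
also optimal.

Write $\Gamma = \{\gamma_1,\dots,\gamma_n\}$, put $N = n+4$, and let $a,b$ be
two variables. Define a morphism by $h(\gamma_i) = a^N b^{N+i}$, and put
$\enc{w} = h(w)\,a^N$ for $w \in \Gamma^+$.

\begin{lemma}\label{lem:binary}
  Let $f,w \in \Gamma^+$, with $w$ cube-free. If $\varphi(\enc{f})$ occurs in
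  $\enc{w}$, then $\varphi$ fixes $a$ and $b$, and the occurrence is induced
  by an occurrence of $f$ in $w$.
\end{lemma}

\begin{proof}
  First, if $z^5$ occurs in $\enc{w}$, then $z$ is a power of one letter.
  Otherwise $z^5$ would contain four occurrences of $ba$ at successive
  distances $|z|$. Each marks the end of some $h(\gamma_i)$, so the three
  equal words between them would decode to a cube in $w$.

  The word $\enc{f}$ has a factor $a^N b^{N+i}$ with $i \ge 1$, and $N \ge 5$.
  Hence $\varphi(a)$ and $\varphi(b)$ are powers of letters. Every maximal
  block of equal letters in $\enc{w}$ is shorter than $2N$, so they are
  distinct single letters. The blocks of $a$ have length exactly $N$, so
  $\varphi(b) = b$ and $\varphi(a) = a$. The occurrence therefore begins and
  ends with complete blocks $a^N$, and decodes to an occurrence of $f$.
\end{proof}

\begin{theorem}[Undecidability: two variables]\label{thm:binary}
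  Reversibility is $\Sigma^0_1$-complete for finite systems of inequalities
  in two variables. It is also undecidable whether such a system has the same
  finite models as some system of identities.
\end{theorem}

\begin{proof}
  Let $\Sigma'_k$ consist of $\enc{f} \le \enc{g}$ and $\enc{g} \le \enc{f}$
  for each relation $f = g$ of $T$, together with
  $\enc{w_\fin} \le \enc{w_k}$. If $k \in A$, a derivation of $w_\fin$ from
  $w_k$ in $T$ translates into steps from $\enc{w_k}$ to $\enc{w_\fin}$, so
  $\Sigma'_k$ is reversible.

  If $k \notin A$, then by Lemmata~\ref{lem:thue} and \ref{lem:binary} no word
  $\enc{w}$ with $w \sim w_k$ contains an instance of $\enc{w_\fin}$, and the
  other inequalities act on these words exactly as the relations of $T$ do.
  So these are precisely the words reachable from $\enc{w_k}$, and
  $\enc{w_\fin}$ is not among them. For $k \in B$ they are finite in number.
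  We conclude as in Theorem~\ref{thm:two} and Corollary~\ref{cor:finite}.
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have treated Lyapin's problem as a question about rewriting, asking when
every step of a system of directed laws can be undone. This has a simple
answer for one inequality and for one variable, and no effective answer for
two inequalities or for two variables. By Proposition~\ref{prop:trichotomy},
the undecidability is confined to systems that force periodicity.

Some questions remain. We do not know whether reversibility is undecidable
for two inequalities in two variables \emph{simultaneously}, since $R$ needs
additional variables to read its table. Our arguments also depend on
substitutions being non-erasing, so the least number of inequalities that
makes the problem undecidable for ordered monoids needs a separate analysis.
Finally, one can fix a variety of semigroups and ask Lyapin's question
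relative to it. The relative problem is decidable for commutative semigroups
by Proposition~\ref{prop:trichotomy}, and trivial for varieties of completely
simple semigroups by Lemma~\ref{lem:csrev}. It would be interesting to
describe all the varieties for which it is decidable.

\begin{thebibliography}{99}

\bibitem{ABR}
Albert, D., Baldinger, R., Rhodes, J.:
Undecidability of the identity problem for finite semigroups.
J.\ Symb.\ Log., \textbf{57}(1), 179--192 (1992)

\bibitem{AK}
Almeida, J., Kl\'ima, O.:
Pseudovarieties of ordered completely regular semigroups.
Results Math., \textbf{74} (2019)

\bibitem{Notebook}
Bershadsky, S., Kublanovsky, S., Mashevitzky, G. (eds.):
The Lyapin's notebook: a collection of unsolved problems in semigroup theory.
arXiv preprint 2604.04763 (2026)

\bibitem{Bloom}
Bloom, S. L.:
Varieties of ordered algebras.
J.\ Comput.\ Syst.\ Sci., \textbf{13}(2), 200--212 (1976)

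\bibitem{Emery}
Emery, S. J.:
Varieties and pseudovarieties of ordered normal bands.
Semigroup Forum, \textbf{58}, 348--366 (1999)

\bibitem{Gurevich}
Gurevich, Yu.:
The word problem for certain classes of semigroups (in Russian).
Algebra i Logika, \textbf{5}(5), 25--35 (1966)

\bibitem{Howie}
Howie, J. M.:
Fundamentals of Semigroup Theory.
Oxford Univ.\ Press (1995)

\bibitem{KalickiScott}
Kalicki, J., Scott, D.:
Equational completeness of abstract algebras.
Indag.\ Math., \textbf{17}, 650--659 (1955)

\bibitem{KS}
Kharlampovich, O. G., Sapir, M. V.:
Algorithmic problems in varieties.
Int.\ J.\ Alg.\ Comput., \textbf{5}(4--5), 379--602 (1995)

\bibitem{Kuril}
Ku\v{r}il, M.:
On varieties of ordered semigroups.
Semigroup Forum, \textbf{90}, 475--490 (2015)

\bibitem{Lothaire}
Lothaire, M.:
Combinatorics on Words.
Addison-Wesley (1983)

\bibitem{Minsky}
Minsky, M. L.:
Computation: Finite and Infinite Machines.
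Prentice-Hall (1967)

\bibitem{Murskii}
Murski\u{\i}, V. L.:
Examples of varieties of semigroups (in Russian).
Mat.\ Zametki, \textbf{3}(6), 663--670 (1968)

\bibitem{Pin}
Pin, J.-\'E.:
A variety theorem without complementation.
Russian Math.\ (Iz.\ VUZ), \textbf{39} (1995)

\bibitem{Rogers}
Rogers, H., Jr.:
Theory of Recursive Functions and Effective Computability.
McGraw-Hill (1967)

\bibitem{Tseitin}
Tseitin, G. S.:
An associative calculus with an insoluble problem of equivalence (in Russian).
Trudy Mat.\ Inst.\ Steklov., \textbf{52}, 172--189 (1958)

\end{thebibliography}

\end{document}
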